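\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}[1]{\mathcal{I}\!\left[#1\right]}
\newcommand{\Ord}{\mathcal{O}}

\begin{document}

\title{Three-loop exponents and effective central charge at the random fixed point of the disordered O($n$) loop model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the $1-n$ expansion of the two-dimensional (2D) disordered O($n$) loop model from two to three loops. Comparison with the Gross--Neveu model near two dimensions reduces the problem to two integrals of the energy four-point function, which we evaluate in closed form. With $y$ the crossover exponent of the disorder, the random fixed point has energy dimension $1+y^2/8+0.35408\,y^3$ and correction-to-scaling exponent $y-y^2/2+0.64756\,y^3$. Its effective central charge exceeds the pure value by $(y^3/32)(1+3y/4+1.82407\,y^2)$. The last coefficient of each series is new and is given exactly in terms of $\Gamma(1/4)$ and Catalan's constant.
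\end{abstract}

\section{Introduction}

Few critical points of quenched random systems admit a controlled calculation. In 2D, the main examples arise when the Harris criterion~\cite{Harris} makes bond disorder weakly relevant, so that the renormalization group (RG) flow stops near a known conformal field theory (CFT). The random-bond Potts model (RBPM) near $q=2$ was treated in this way up to two loops~\cite{Ludwig,LC,DPP,DJLP}.

The O($n$) loop model~\cite{Nienhuis} with $n<1$ is a second example. Shimada~\cite{Shimada} found that its pure fixed point (FP) {\bf P} flows to a random FP {\bf R}, and computed the exponents to two loops. Shimada, Jacobsen and Kamiya~\cite{SJK} located {\bf R} by transfer matrices. They observed that it merges with a strong-coupling FP {\bf S} at $n_c\approx0.5$, and pointed out that even the $g^3$ term of the beta function was available only in the approximation of small $1-n$. Scale-invariant scattering later gave a line of random FPs ending at $n=\sqrt2-1$, with an energy sector argued to be independent of $n$~\cite{DL}. To our knowledge, the expansion itself has remained at two loops.

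That order has an important limitation. Parametrize $n=-2\cos(\pi/\rho)$, so that the pure energy operator $\E=\phi_{1,3}$ has dimension $\Delta=4\rho-2$, and set
\begin{equation}
y=2-2\Delta=6-8\rho\simeq\frac{3\sqrt3}{2\pi}(1-n).
\end{equation}
Through $y^2$, the thermal exponents are the same functions of $y$ as in the RBPM. They are insensitive to the lack of self-duality that distinguishes the loop model.

Here we obtain the next order. The energy dimension $x_{\E,\mathrm R}=2-1/\nu$, the correction-to-scaling exponent $\omega$ and the effective central charge are
\begin{align}
x_{\E,\mathrm R}&=1+\frac{y^2}{8}+\Big(\frac{\kappa}{8}+\frac K3-\frac{29}{96}-\frac{49\kappa^2}{8192}\Big)y^3+\Ord(y^4),\label{resx}\\
\omega&=y-\frac{y^2}{2}+\Big(\frac{173}{96}-\frac{4K}{3}+\frac{49\kappa^2}{8192}\Big)y^3+\Ord(y^4),\label{resw}\\
c_{\rm R}-c_{\rm P}&=\frac{y^3}{32}\Big[1+\frac{3y}{4}+\Big(\frac\kappa2+2K-\frac{101}{64}-\frac{147\kappa^2}{16384}\Big)y^2+\Ord(y^3)\Big],\label{resc}
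\end{align}
where $K=0.915966\ldots$ is Catalan's constant and
\begin{equation}
\kappa=\frac{256}{\gamma(1/4)^4}=3.34080\ldots,\qquad \gamma(x)=\frac{\Gamma(x)}{\Gamma(1-x)}.
\end{equation}
We work within the usual assumptions of the $1-n$ expansion: the replica method, renormalizability, and the CFT of~\cite{DF}, whose energy correlators are regular at $n=1$. No three-loop integral has to be computed. Such integrals are needed only at the Ising point, where they can be taken over from the Gross--Neveu (GN) model.

\section{Model and methods}

We couple $M$ copies of the pure CFT by the weight $\exp(g_0\int O)$, with $O=\sum_{a<b}\E_a\E_b$, and let $M\to0$ at the end~\cite{Shimada}. The temperature couples to $E=\sum_a\E_a$. Tuning it to criticality amounts to discarding power divergences. Put $m=M-2$ and $N=M(M-1)/2$, and let $C$ be the structure constant of $\langle\E\E\E\rangle$. The operator products contain
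\begin{equation}
O\cdot O\sim b\,O,\quad b=2m+C^2,\qquad O\cdot E\sim(M-1)E .
\end{equation}
Odd correlators of $\E$ vanish in the Ising model, so $C=\Ord(y)$. Mixing of $E$ with $O$ therefore changes the RG eigenvalues only by $\Ord(y^2g^2)$, which is $\Ord(y^4)$ at the FP.

We keep the space dimension $d$ general, with $y=d-2\Delta$. Two families of theories then meet at $M$ Ising models when $y\to0$. One is the O($n$) family, with $d=2$. The other is the GN model of $M$ Majorana fermions, with $\E_a\propto\bar\psi_a\psi_a$, $\Delta=d-1$ and $d=2-y$.

Let $G=\langle\E(0)\E(z)\E(1)\E(\infty)\rangle$, $u=|z|^2$ and $v=|1-z|^2$, and define
\[
S_k=u^{-k\Delta}+v^{-k\Delta}+1,\qquad B=u^{-\Delta}+v^{-\Delta}+(uv)^{-\Delta}.
\]
Four replica pairs contribute when they coincide, form two doubled pairs with a common index, or form a square. Up to terms of order $C^2$, the connected correlators are
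\begin{align}
\langle OOOO\rangle_c/N&=G^2-S_2+2m(GS_1-S_2)+2m(m-1)B,\\
\langle EOOE\rangle_c/M&=(M-1)v^{-\Delta}\big[G-v^{-\Delta}+m(u^{-\Delta}+1)\big].
\end{align}

To remove their subdivergences we use a Gaussian field $\varphi$ of dimension $\Delta$. The choice $O=b\varphi^2/4$, $E=\varphi^k$, continued to $kb/2=M-1$, has the same one-loop coefficients. Its flow is exactly solvable~\cite{GK}: $\omega=y$, and the dimension of $E$ shifts by $ky$. Its two correlators are $2m^2B$ and $(M-1)[mv^{-\Delta}(u^{-\Delta}+1)+u^{-\Delta}]$. Subtracting them leaves
\begin{equation}
\mathcal J=G^2-S_2+2m(T+T_u+T_v),\qquad \mathcal K=(M-1)T_v .
\end{equation}
Here $T=G-1-(uv)^{-\Delta}$, while $T_u=u^{-\Delta}(G-u^{-\Delta})-v^{-\Delta}$ and $T_v=T_u|_{u\leftrightarrow v}$ are its crossing images.

Write $\I{F}=A_d^{-1}\int F\,d^dz$, where $A_d$ is the area of the unit sphere and spherical cutoffs are understood at $0,1,\infty$. The two integrals that we need are
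\begin{equation}
V=\I{G^2-S_2},\qquad X=\I{T}.
\end{equation}

Renormalize both families by one rule, such as point splitting, with running coupling $g\simeq A_dg_0$. The $k$-loop coefficients of $\beta=dg/d\ell$, where $\ell$ is the logarithm of the length scale, and of $\Delta-x_\E(g)$ are subtracted integrals of correlators of at most $k+2$ fields. Since $g_*=\Ord(y)$, we need the one-loop terms through $y^2$, the two-loop terms through $y$, and the three-loop terms at $y=0$.

The one-loop coefficients are $b/2$ and $M-1$, times kinematic functions of $(d,y)$ that equal 1 at $y=0$. A regular redefinition $g\to k_1g+k_2bg^2$ removes both functions.

For $y=0$ and any $d$, the two-loop coefficients are $\frac16\I{\mathcal J}$ and $\frac12\I{\mathcal K}$, the logarithmic divergences of the integrated four-point functions~\cite{KSD,BRRZ}. There is no extra term quadratic in the one-loop coefficients, because it would spoil the exact Gaussian exponents. For $y\ne0$ these expressions acquire corrections with an explicit factor $y$. At our order, the coefficient of that factor is evaluated at the Ising point and is common to both families. The same holds for the error in replacing $T_u$ and $T_v$ by $T$. Up to common terms, the two-loop coefficients are thus $V/6+mX$ and $(M-1)X/2$.

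The three-loop coefficients are evaluated at the Ising point and are also common. Hence the two families differ, at equal $y$, only through $C^2$ and
\begin{equation}
V-V_{\rm GN}=\hat Vy+\Ord(y^2),\qquad X-X_{\rm GN}=\hat Xy+\Ord(y^2).
\end{equation}

Now apply to both families the regular change of coupling that brings the GN model to minimal subtraction. It alters these differences only at higher order. We obtain
\begin{align}
\beta(g)&=yg+\Big(m+\frac{C^2}{2}\Big)g^2+\Big[-m+y\Big(\frac{\hat V}{6}+m\hat X\Big)\Big]g^3-\frac{m(M-7)}{4}g^4,\label{beta}\\
x_\E(g)&=\Delta-(M-1)\Big[g-\frac{1-y\hat X}{2}g^2-\frac{2M-3}{4}g^3\Big].\label{xg}
\end{align}
For $C=\hat V=\hat X=0$ these are the published three-loop GN functions~\cite{Gracey}, in the form of equations (2.27) and (2.29) of~\cite{FGKT}. There the coupling is $2\pi g$, $\epsilon=-y$, and the flow runs towards the ultraviolet. Evanescent four-fermion operators first affect these functions at four loops~\cite{GLS}.

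\section{Three-loop RG flow}

\subsection{Gross--Neveu integrals}

Four points can be mapped conformally to a plane. The spinor traces are therefore two-dimensional, and the terms $(\bar\psi_a\psi_a)^2$ drop out of four-point functions. Let $e$ be the unit vector to the point 1, $k_0=z/|z|^d$ and $k_1=(z-e)/|z-e|^d$. Wick's theorem gives
\begin{equation}
G=S_1+G_c,\qquad G_c=-2(e\cdot k_0-e\cdot k_1+k_0\cdot k_1).
\end{equation}
We integrate term by term, by analytic continuation. By Gauss's law, the spherical mean of $G_c$ is $-2$ for $|z|<1$ and $-2|z|^{2-2d}$ for $|z|>1$. Therefore
\begin{equation}
\I{G_c}=\frac2y-\frac{2}{2-y},\qquad \I{G_cu^{-\Delta}}=\I{G_cv^{-\Delta}}=-\frac2y-\frac{2}{2-3y}.
\end{equation}
The remaining integrals follow from $\I{u^{-a}v^{-a'}}=\frac12\Gamma(\frac d2)\alpha(a)\alpha(a')\alpha(d-a-a')$, with $\alpha(a)=\Gamma(\frac d2-a)/\Gamma(a)$:
\begin{align*}
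I_0\equiv\I{(uv)^{-\Delta}}&=\frac2y+\Ord(y^2),&
\I{(k_0\cdot k_1)^2}&=\frac{d\,I_0}{4(d-1)},\\
\I{(e\cdot k_0)(e\cdot k_1)}&=\frac{3-d}{2(d-2)},&
\I{(e\cdot k_0-e\cdot k_1)\,k_0\cdot k_1}&=\frac{1}{d-2}.
\end{align*}
The terms $(e\cdot k_i)^2$ integrate to zero, so $\I{G_c^2}=4\frac{d-1}{d-2}+\frac{d}{d-1}I_0=6+2y+\Ord(y^2)$. Using $G^2-S_2=2B+2G_cS_1+G_c^2$, we find
\begin{equation}
V_{\rm GN}=-5y+\Ord(y^2),\qquad X_{\rm GN}=-1-\frac y2+\Ord(y^2).\label{GN}
\end{equation}

\subsection{O($n$) integrals}\label{On}

Set $\Delta=2h=1-\delta$, so that $y=2\delta$. At the Ising point $G=|f|^2$, with $f=\frac1z+\frac1{1-z}-1$. We write
\begin{equation}
G=|f|^{2\Delta}\big[1+\delta\,U+\Ord(\delta^2)\big].
\end{equation}
The function $U$ is invariant under all six crossing maps. It vanishes at $z=0$, with leading term proportional to $z^2+\bar z^2$.

We first treat the factor $|f|^{2\Delta}$, using Green's formula
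\begin{equation}
\int(P\,\partial\bar\partial A-A\,\partial\bar\partial P)\,d^2z=\frac\pi2\sum\pm\langle P\,\partial_LA-A\,\partial_LP\rangle .\label{green}
\end{equation}
The averages are over the three cutoff circles, $L$ is the logarithm of the radius, and the sign is $+$ only at infinity. Take $P=\ln|f|^2$. Then $\partial\bar\partial P$ has mass $\pi$ at each zero $z_\pm=e^{\pm i\pi/3}$. Also $P=-2L+\Ord(|z|^2)$ at the origin, and $P\simeq2\,{\rm Re}\,z^{-2}$ at infinity.

For $V$ we use $A=|\Phi|^2$, where
\begin{equation}
\Phi=-\frac1z+\frac1{1-z}+z-\frac12,\qquad \Phi'=f^2,\qquad |\Phi(z_\pm)|^2=\frac{27}4 .
\end{equation}
The divergent terms cancel against $S_2$. The finite parts are $\int|f|^4=0$ and $\int|f|^4P=\frac{27\pi}{2}-\frac\pi4-\frac\pi4=13\pi$. Thus $|f|^{2\Delta}$ contributes $-13y/2$ to $V$.

For $X$ we use $A=\frac12[\ln(u/v)-z-\bar z+1]^2$, which vanishes at $z_\pm$ and obeys $\partial\bar\partial A=|f|^2$. Outside discs of radius $e^L$ around 0 and 1, equation (\ref{green}) gives $\I{|f|^2-1}=-2L-1$ and $\I{|f|^2P}=2L^2+\frac12$. The discs add $2e^{yL}/y$, and we subtract $\I{(uv)^{-\Delta}}=2/y+\Ord(y^2)$. The result is $-1-y/4$. To first order, therefore,
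\begin{equation}
V=y\Big(-\frac{13}{2}+\I{|f|^4U}\Big),\qquad X=-1+y\Big(-\frac14+\frac12\I{|f|^2U}\Big).\label{VX}
\end{equation}

Crossing simplifies the last integral. Against $|f|^2U$, the weights $1$, $1/u$, $1/v$ have equal integrals, and so do $1/(uv)$, $u/v$, $v/u$. Since
\[
|f|^2=\frac uv+\frac vu+\frac1{uv}-\frac1u-\frac1v-1,\qquad
w\equiv\frac{|1-2z|^2}{uv}=\frac2u+\frac2v-\frac1{uv},
\]
we have
\begin{equation}
\I{|f|^2U}=\frac13\I{w|f|^2U}+\frac19\I{|f|^4U}.\label{cross}
\end{equation}

Both integrals on the right are Mellin transforms, for which we recall a standard fact~\cite{Neretin}. Let $\theta=\zeta\partial_\zeta$, and let $Y$ be a single-valued solution of an irreducible hypergeometric equation $\prod_i(\theta-p_i)Y=\zeta\prod_i(\theta+q_i)Y$ and of its conjugate. Then, by analytic continuation,
\begin{equation}
\frac1\pi\int|\zeta|^{2s-2}\,Y\,d^2\zeta={\rm const}\times\prod_i\gamma(s+p_i)\gamma(q_i-s).\label{mellin}
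\end{equation}
Indeed, $Y$ is unique up to scale. It is the multiplicative convolution of the functions $|\zeta|^{2p_i}|1-\zeta|^{-2p_i-2q_i}$, whose transforms are complex beta integrals. The residue at $s=-p_i$ is the coefficient of $|\zeta|^{2p_i}$ in $Y$.

The correlator $G$ obeys a third-order null-vector equation, with exchanged weights $(h_0,h_1,h_2)=(0,h,3h+1)$~\cite{DF}. In the variable $\zeta=4z(1-z)$ it has three singular points, and two solutions are analytic at $\zeta=1$. It is therefore hypergeometric~\cite{BH}, with $p_i=h_i-\Delta$ and $q_i=h_i/2$. Normalizing (\ref{mellin}) at $s=\Delta$ gives
\begin{align}
\I{G\,w\,(uv)^s}&=\gamma(s-\Delta)\gamma(-s)\gamma(1+\Delta)\,F(s),\label{Q}\\
F(s)&=16^{\Delta-s}\prod_{i=1,2}\frac{\gamma(s-\Delta+h_i)\,\gamma(h_i/2-s)}{\gamma(h_i)\,\gamma(h_i/2-\Delta)} .
\end{align}
The residue at $s=h$ reproduces the known structure constant,
\begin{equation}
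C^2=\kappa y^2+\Ord(y^3).
\end{equation}

The prefactor of $F$ in (\ref{Q}) is the same integral with $G$ replaced by $|f|^{2\Delta}$. It behaves as $-1/s$ near $s=0$, and $F(0)=1$ because $G\to1$ at infinity. Hence $\delta\,\I{w|f|^2U}=-F'(0)$ to first order. With $\Psi(x)=\psi(x)+\psi(1-x)$, where $\psi$ is the digamma function,
\[
F'(0)=-\ln16+\Psi\Big(\frac{\delta-1}{2}\Big)+\Psi\Big(\frac{3-\delta}{2}\Big)-\Psi\Big(\frac{1-\delta}{4}\Big)-\Psi\Big(\frac{5-3\delta}{4}\Big).
\]
This vanishes at $\delta=0$. The values $\Psi'(-\frac12)=-\Psi'(\frac32)=8$, $\Psi'(\frac14)=16K$ and $\Psi'(\frac54)=16K-32$ then give
\begin{equation}
\I{w|f|^2U}=16(1-K).\label{I1}
\end{equation}

For the other integral we use the fully crossing-invariant variable
\[
J=\frac{4(1-z+z^2)^3}{27z^2(1-z)^2},\qquad \Phi^2=\frac{27}{4}(J-1).
\]
By the same argument, $Y=G(uv)^{\Delta/3}|27J/4|^{-2/3}$ is hypergeometric in $J$, with $p_i=(-\frac13,0,\frac13)$ and $q_i=h_i/2+\delta/3$. Its expansion is $Y=1+\delta\,(U-\frac13\ln|27J/4|^2)$.

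At order $\delta$ the equation has a holomorphic source, which is annihilated by $\bar\theta=\bar J\partial_{\bar J}$. Consequently $\Omega=\theta\bar\theta U$ solves the second-order equation with $p_i=\pm\frac13$ and $q_i=(\frac14,\frac54)$. By Euler's transformation, $|1-J|\,\Omega$ solves the one with the same $p_i$ and $q_i=(-\frac14,\frac34)$. The two functions have the same leading term at $J=0$, so their Mellin transforms have equal residues at $s=\frac13$. The ratio of the transforms at $s=0$ is therefore
\begin{equation}
r=\frac{\int|1-J|\,\Omega\,|J|^{-2}d^2J}{\int\Omega\,|J|^{-2}d^2J}
=\frac{\gamma(-\frac1{12})\gamma(\frac{11}{12})}{\gamma(-\frac7{12})\gamma(\frac5{12})}\,
\frac{\gamma(-\frac14)\gamma(\frac34)}{\gamma(\frac14)\gamma(\frac54)}=\frac{49\kappa^2}{768}.\label{r}
\end{equation}
Here we used $\gamma(x+1)=-x^2\gamma(x)$ and the triplication formula $\gamma(\frac1{12})\gamma(\frac5{12})=\sqrt3\,\gamma(\frac14)^2$.

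Since $Y$ has no logarithm at $J=0$, we have $\partial_J\partial_{\bar J}U=\Omega/|J|^2+\frac\pi3\delta^{(2)}(J)$ as a distribution. Its total integral vanishes, because $U\to0$ at $J=\infty$. The denominator of the first ratio in (\ref{r}) is thus $-\pi/3$. We integrate by parts twice in the variable $\Phi$, and note that $z\mapsto J$ is six-to-one:
\begin{equation}
\I{|f|^4U}=\frac{6}{2\pi}\,\frac{27}{4}\int|1-J|\,\partial_J\partial_{\bar J}U\,d^2J=\frac{27}{4}(1-r).\label{I2}
\end{equation}

Combining (\ref{GN}), (\ref{VX}), (\ref{cross}), (\ref{I1}) and (\ref{I2}) completes the RG functions:
\begin{equation}
\hat V=\frac{21-27r}{4}\approx0.44337,\qquad
\hat X=\frac{79}{24}-\frac{8K}{3}-\frac{3r}{8}\approx0.58206.\label{hats}
\end{equation}

\subsection{Random fixed point}

The nontrivial zero of (\ref{beta}) is
\begin{equation}
g_*=-\frac ym+\frac{y^2}{m^2}+\Big[\frac{\kappa-2\hat X}{2m^2}-\frac{3(M+1)+2\hat V}{12m^3}\Big]y^3+\Ord(y^4).
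\end{equation}
From (\ref{xg}) and $\omega=-\beta'(g_*)$ we obtain, for any $M\neq2$ and through order $y^3$,
\begin{align}
x_\E&=1+\frac{My}{2m}-\frac{(M-1)y^2}{2m^2}-(M-1)\Big[\frac{3M-2\hat V}{12m^3}+\frac{\kappa-\hat X}{2m^2}\Big]y^3,\label{xM}\\
\omega&=y+\frac{y^2}{m}-\Big[\frac{3(M-3)+\hat V}{6m^2}+\frac{\hat X}{m}\Big]y^3 .
\end{align}
Setting $M=0$ and inserting (\ref{hats}) gives (\ref{resx}) and (\ref{resw}).

\subsection{Effective central charge}

On a sphere of radius $R$, the quantity $c(g)=3R\,\partial_R\ln Z$ equals the central charge at each FP. It is also stationary there, since one-point functions vanish~\cite{Cardy,FGKT0}. Hence
\begin{equation}
c'(g)=-\tfrac32N\,\mathcal G(g)\,\beta(g),\label{grad}
\end{equation}
with $\mathcal G$ a power series in $g$ and $y$. We abbreviate (\ref{beta}) as $\beta=yg+b_1g^2+b_2g^3+b_3g^4$.

The integrated two-point function is $-N\pi^2(2R)^{2y}/(1-y)$. It contributes $-\frac34Nyt^2$ to $c$, where $t=2\pi g_0(2R)^y/\sqrt{1-y}$. We choose the RG scale so that $g=t+\Ord(t^2)$, which makes $\mathcal G(0)=1$.

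For the Gaussian flow, the total change of $c$ is exactly $-y^3/8$ (equation (2.50) of~\cite{FGKT}). This is what (\ref{grad}) gives with $\mathcal G=1$, since $N=b^2/8$ in that case. The terms of $\mathcal G$ that depend on $b$ alone therefore start at second order in $(y,g)$, and they cancel in the value at the FP. We may thus take $\mathcal G=1+\mu g^2$, with $\mu$ fixed by the contribution of $\mathcal J$. As $g$ contains the term $b_2t^3/(2y)$, equation (\ref{grad}) gives this contribution as
\begin{equation}
c\big|_{\mathcal J}=-\tfrac38N(3b_2+y\mu)\,t^4.\label{c1}
\end{equation}

We next compute it directly. Integrating four points over the sphere at fixed cross-ratio is an integral over the conformal group. By Symanzik's formula~\cite{Symanzik}, it multiplies $\mathcal J\,d^2z$ by
\begin{equation}
\pi^3(2R)^{4y}\frac{\Gamma(2y-1)}{\Gamma(y)^4}\int\frac{ds_1ds_2}{(2\pi i)^2}\,u^{-s_1}v^{-s_2}\prod_{i=1}^3\Gamma(s_i)^2,
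\end{equation}
where $s_1+s_2+s_3=y$ and ${\rm Re}\,s_i>0$. The normalization follows from the three-point analogue $\pi^3(2R)^{3y}\Gamma(\frac{3y}2-1)\Gamma(\frac y2)^3/\Gamma(y)^3$, which must equal $(4\pi R^2)^3$ at $y=2$.

For small $y$, the three double poles pinch the contours and give $6/y^4$. At the next order, each $s_i$ can be replaced by $y/3$ by symmetry. The weight becomes
\[
-\frac{3\pi^3(2R)^{4y}}{y(1-2y)}(uv)^{-y/3}\big[1+\Ord(y^2)\big].
\]
Multiplying by $Ng_0^4/4!$ and applying $3R\,\partial_R$, we find
\begin{equation}
c\big|_{\mathcal J}=-\tfrac3{16}N\,\I{\mathcal J(uv)^{-y/3}}\,t^4\label{c2}
\end{equation}
through first order in $y$.

The factor $(uv)^{-y/3}$ calls for two more integrals at the Ising point. By (\ref{green}), the finite part of $\int|f|^4\ln(uv)$ is $\frac{5\pi}4+\frac{5\pi}4+\frac\pi2=3\pi$, and each term of $S_2$ gives $\pi$. Thus $\I{(G^2-S_2)\ln(uv)}=0$. The function $T=-2\,{\rm Re}[\frac1z+\frac1{1-z}]$ has circular mean $-2$ for $|z|<1$ and $0$ for $|z|>1$. Thus $\I{T\ln(uv)}=2$. It follows that $\I{\mathcal J(uv)^{-y/3}}=V+6mX-4my$.

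Equating (\ref{c1}) and (\ref{c2}), the terms of order $y^0$ agree, and those of order $y$ give
\begin{equation}
\mu=-\frac{5+7m}{2}.\label{mu}
\end{equation}
Finally, we integrate (\ref{grad}) from $0$ to $g_*$:
\begin{align}
c(g_*)-c(0)&=-\frac{Ny^3}{4b_1^2}\Big[1+\frac{3b_2y}{2b_1^2}+\Big(\frac{3b_2^2}{b_1^4}-\frac{6b_3}{5b_1^3}+\frac{3\mu}{10b_1^2}\Big)y^2\Big]+\Ord(y^6)\nonumber\\
&=-\frac{Ny^3}{4m^2}\Big[1-\frac{3y}{2m}+\Big(\frac{3+\hat V}{4m^2}+\frac{6\hat X-4\kappa-3}{4m}\Big)y^2\Big]+\Ord(y^6).
\end{align}
Dividing by $M$ and letting $M\to0$ gives (\ref{resc}).

\subsection{Checks}

At $y=0$, both families give $V=0$ and $X=-1$, which reproduces the known two-loop coefficients. Three further checks test the new order.

First, $M=2$ and $y=0$ is the Ashkin--Teller line. It is described by a free boson, whose metric is flat in $\ln x_\E$. Equation (\ref{xg}) then requires $\mathcal G=(d\ln x_\E/dg)^2=1-\frac52g^2$, in agreement with (\ref{mu}). This ties $V_{\rm GN}$ to the three-loop GN mass dimension, which was not used in deriving $\mu$.

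Second, the $1/M$ expansion can be done directly. The auxiliary field conjugate to $E$ has propagator $(y/2\pi)^2|z|^{2\Delta-4}$. Contracting it with the connected part of $G$ shifts $x_\E$ from $2-\Delta$ by $\frac{y^2}{2M}\I{G-S_1}\simeq(y+\frac12y^2X)/M$. This matches the $1/M$ term of (\ref{xM}) through $y^3$, apart from the explicit $\kappa$ term, which belongs to the graphs with two cubic vertices. No GN result is used here.

Third, the method of section~\ref{On} also applies to the four-point function of $\phi_{2,1}$. That function has a single nontrivial channel, $h_1=(8h+1)/3$. The method gives $r=0$ and $\I{w|f|^2U}=3\Psi'(\frac13)$, so that $X=-1+y[\frac18+\frac12\Psi'(\frac13)]$. In this case $G/|1-\zeta|$ is itself hypergeometric, and (\ref{mellin}) yields the exact value
\[
\I{G}=16^{-\delta}\,\frac{\gamma(\delta)\,\gamma(h_1+\delta)\,\gamma(-\frac12)\,\gamma(\frac{h_1-1}{2})}{\gamma(h_1)\,\gamma(\delta-\frac12)\,\gamma(\frac{h_1-1}{2}+\delta)} .
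\]
Expanding it and subtracting $2/y$ gives the same $X$.

\section{Conclusion and outlook}

We have carried the thermal sector and the effective central charge of {\bf R} to three loops. In particular, (\ref{beta}) and (\ref{hats}) supply the leading $n$ dependence of the $g^3$ term discussed in~\cite{SJK}, together with the $g^4$ term that enters at the same order. Table~\ref{tab} shows the size of the corrections.

\begin{table}[ht]
\centering
\begin{tabular}{cc|cc|cc|ccc}
 & &\multicolumn{2}{c|}{$x_{\E,\mathrm R}$}&\multicolumn{2}{c|}{$\omega$}&\multicolumn{3}{c}{$10^4(c_{\rm R}-c_{\rm P})$}\\
$n$&$y$&$y^2$&$y^3$&$y^2$&$y^3$&$y^3$&$y^4$&$y^5$\\ \hline
0.80&0.156&1.0031&1.0044&0.144&0.147&1.19&1.33&1.39\\
0.70&0.229&1.0065&1.0108&0.203&0.210&3.74&4.38&4.74\\
0.60&0.298&1.0111&1.0205&0.254&0.271&8.27&10.12&11.46\\
0.55&0.332&1.0137&1.0266&0.277&0.300&11.39&14.22&16.51
\end{tabular}
\caption{Partial sums of (\ref{resx})--(\ref{resc}) through the indicated power of $y$.}
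\label{tab}
\end{table}

The new term in $x_{\E,\mathrm R}$ is dominated by $\kappa/8$, that is, by the lack of self-duality. It has the same sign as the two-loop term and almost doubles $x_{\E,\mathrm R}-1$ at $n=0.55$. The result respects the bound $\nu\ge1$~\cite{CCFS}, and it moves further from the $n$-independent energy sector proposed in~\cite{DL}.

At $n=0.55$ the series gives $c_{\rm R}\approx0.2824$, compared with the transfer-matrix value $0.28182(16)$~\cite{SJK}. The difference exceeds both the quoted error and our last term. It may reflect the narrow strips used there or the proximity of {\bf S}. A measurement near $n=0.7$, where the terms decrease faster, would be a cleaner test.

Our calculation does not determine $n_c$ or describe {\bf S}. A merger of {\bf R} and {\bf S} requires $\omega\to0$, but the successive terms of $\omega$ at $n=0.55$ are $0.332$, $-0.055$ and $+0.024$. Three loops thus show no precursor of a merger near $n=0.5$. It would be interesting to measure $\omega$ directly along {\bf R}, and to follow the estimate of $n_c$ as the strip width grows.

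\end{document}
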